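\documentclass{amsart}
\usepackage{amssymb}

\def\C{{\bf C}} \def\Q{{\bf Q}} \def\Z{{\bf Z}} \def\PP{{\bf P}}
\def\KK{{\mathbb K}} \def\p{{\mathfrak p}} \def\cc{{\mathfrak c}}
\def\OO{{\mathcal O}} \def\RR{{\mathcal R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}

\begin{document}

\title{Optimal exponents for the reducibility of polynomials $f(x,y)$ modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Z[x,y]$ be absolutely irreducible of height $H$, with
$\deg_xf=m$ and $\deg_yf=n$. We show that $f\bmod p$ is absolutely
irreducible for $p>c(m,n)H^{\max(2m,6n)}$. In terms of the total degree
$d$ it suffices that $p>c(d)H^{3(d-1)}$. Both bounds hold uniformly over
number fields. In that setting the first exponent is optimal for all
$m\ge 3n$ and the second for all $d\ge2$.
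\end{abstract}

\maketitle

\section{Introduction}

By Ostrowski's theorem an absolutely irreducible $f\in\Z[x,y]$ stays
absolutely irreducible modulo all but finitely many primes. The
exceptions can be much larger than the height $H(f)$, the largest
absolute value of a coefficient: $3x^3-2x+2+(x^3-3)y$ acquires the factor
$x-659$ modulo $1307$. Which power of $H(f)$ bounds them?

For $\deg_xf=m$ and $\deg_yf=n$, Ruppert \cite{R3} obtained the exponent
$2mn+n-1$, improving on Zannier \cite{Z}, and he expected a smaller one
for $n\ge2$. He treated $n=2$ in \cite{R2}. For total degree $d$ his
exponent is $d^2-1$ \cite{R1}. The bound of Gao and Rodrigues \cite{GR}
takes the Newton polygon into account, and its exponent is again
quadratic for dense polynomials. For the primes at which $f$ acquires a
multiple factor, Liu \cite{Liu} recently found the optimal exponent
$2d-2$.

We work over any number field $\KK$. Then $H(f)$ denotes the absolute
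multiplicative projective height of the coefficient vector. A prime ideal
$\p$ is {\it bad} for $f$ if $f$, scaled to be primitive at $\p$, has a
reduction which is not absolutely irreducible.

\begin{Theorem}
For $m,n\ge1$ there is a constant $c(m,n)$ with the following property.
If $f\in\KK[x,y]$ is absolutely irreducible with $\deg_xf=m$,
$\deg_yf=n$, and $\p$ is bad for $f$, then
$$(N\p)^{1/[\KK:\Q]}\le c(m,n)\cdot H(f)^{\max(2m,6n)}.$$
In particular, for $f\in\Z[x,y]$ the reduction $f\bmod p$ is absolutely
irreducible as soon as $p>c(m,n)H(f)^{\max(2m,6n)}$.
\end{Theorem}

\begin{Theorem}
For $d\ge2$ there is a constant $c(d)$ such that every bad prime of an
absolutely irreducible $f\in\KK[x,y]$ of total degree $d$ satisfies
$$(N\p)^{1/[\KK:\Q]}\le c(d)\cdot H(f)^{3(d-1)}.$$
\end{Theorem}

Unlike the constants in \cite{R1} and \cite{R3}, ours are not explicit.

The proof rests on a bound for the number of conjugate reducible curves
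in a one-parameter family. In section 2 we state this bound and a
criterion for the existence of auxiliary forms as two lemmas, and deduce
the theorems. Section 3 contains inequalities for the surface swept out
by a family, and the two lemmas are proved in section 4. Counting
reducible curves by Euler numbers is classical; see \cite{CL} for pencils
with transversal base points. Our use of Bogomolov's inequality with
elementary transformations follows Moriwaki \cite{Mo}. Its application to
the tangent bundle of $\PP^2$ is related to Panov's work \cite{P} on line
arrangements.

Let $e(m,n)$ be the infimum of the exponents for which Theorem 1 holds in
all degrees up to $(m,n)$, and let $e(d)$ be the infimum for Theorem 2.
In section 5 we use Ruppert's examples to prove the following, without
any unproved hypothesis.

\begin{Proposition}
We have $e(m,n)\ge2m$ and $e(d)\ge3(d-1)$. If $m>n\ge2$, then also
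$e(m,n)\ge3n$.
\end{Proposition}

Therefore
$$e(m,n)=2m\quad(m\ge3n),\qquad e(d)=3(d-1)\quad(d\ge2).$$
If only $\KK=\Q$ is allowed, the lower bounds depend on Bouniakowsky's
conjecture, as in \cite{R3}. For $n\le m<3n$ we do not determine
$e(m,n)$. The proposition shows that the formula $e(m,n)=2m$ is false for
$n<m<3n/2$.

\section{A criterion in terms of families of curves}

We treat two cases together.
\begin{itemize}
\item Case I: forms of bidegree $(m,n)$ on $Y=\PP^1\times\PP^1$, and
$\rho=\max(2m,6n)$.
\item Case II: forms of degree $d$ on $Y=\PP^2$, and $\rho=3(d-1)$. Here
we also write $n=d$.
\end{itemize}
Let $\PP$ be the projective space of these forms over $\Z$, and $\RR$ the
closed subset of forms which factor over the algebraic closure. In Case I
let $\RR_0$ be the closed subset of forms with a factor of bidegree
$(1,0)$. In Case II put $\RR_0=\emptyset$.

A {\it family of degree $h$} is a morphism $t\mapsto f_t$ from a smooth
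connected projective complex curve $T$ to $\PP_\C$, with image not
contained in $\RR$, such that the pull-back $\mathcal H$ of $\OO(1)$ has
degree $h>0$.

\begin{Lemma}\label{count}
There is a rational $\rho'<\rho$, depending only on the degrees, with the
following property. Take a family of degree $h$, whose general member is
singular in Case II. Let $t_1,\dots,t_r\in T$ be distinct points with
$f_{t_i}\in\RR\setminus\RR_0$ which are conjugate over a field of
definition of the family. Then $r\le\rho'h$.
\end{Lemma}

\begin{Lemma}\label{big}
Let $Z$ be a smooth projective geometrically connected variety over a
number field, and $\mu:Z\to\PP$ a morphism which is generically finite
onto its image. Assume $\mu(Z)\not\subset\RR$ and, in Case II, that
$\mu(Z)$ consists of singular curves. Let $\Lambda=\mu^*\OO(1)$, and let
$E$ be a prime divisor with $\mu(E)\subset\RR$ and
$\mu(E)\not\subset\RR_0$. Then $\rho\Lambda-E$ is big.
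\end{Lemma}

We deduce the theorems. A bad prime $\p$ has $f\bmod\p\in\RR$, and we
must show that
\begin{equation}\label{goal}
\frac{\log N\p}{[\KK:\Q]}\le\rho\log H(f)+O(1).
\end{equation}
The primes above a fixed finite set of rational primes can be ignored.
Two situations are elementary.

In Case I suppose that $f\bmod\p\in\RR_0$. For indeterminates $y_1,y_2$
the resultant of $f(x,y_1)$ and $f(x,y_2)$ is nonzero, since a common
root would be constant and give a factor of $f$. Its coefficients are
integral forms of degree $2m$ in the coefficients of $f$, and they vanish
modulo $\p$. The product formula gives (\ref{goal}).

In Case II suppose that $f$ is smooth. The discriminant is an integral
form of degree $3(d-1)^2$. It has multiplicity at least $d-1$ along
$\RR_\C$, because a general union of curves of degrees $a$ and $d-a$ has
$a(d-a)$ nodes. So $\tau^{d-1}$ divides ${\rm Disc}(f_1f_2+\tau f_3)$
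identically. Lifting the factors of $f\bmod\p$ to an unramified extension
of $\KK_\p$, we see that $\p^{d-1}$ divides ${\rm Disc}(f)\ne0$. Again
(\ref{goal}) follows.

By noetherian induction it suffices to prove (\ref{goal}) on a dense open
subset of each integral closed $Z_0\subset\PP_\Q$ not contained in $\RR$.
A closed point meets $\RR$ above finitely many primes only, so let
$\dim Z_0>0$. In Case II we may assume that $Z_0$ consists of singular
curves. Choose a resolution $\mu:Z\to Z_0$ such that $\mu^{-1}(\RR)$ is a
union of prime divisors, and spread all this out over some $\Z[1/M]$. On
a dense open set $f$ lifts to $Z(\KK)$, and at a bad prime $\p\nmid M$ it
reduces into one of these divisors, say $E$. The case
$\mu(E)\subset\RR_0$ has been settled.

Otherwise Lemma \ref{big}, applied over the field of constants of $Z$,
gives an integer $j>0$ and a nonzero section $\sigma$ of $j\rho\Lambda$
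vanishing to order $j$ along $E$. We spread it out too, enlarging $M$.
Then $\sigma(f)$ is divisible by $\p^j$. The norms of $\sigma$ are
bounded at every place, and by $1$ at the finite places prime to $M$. On
the open set $\sigma\ne0$ the product formula gives (\ref{goal}). There
are only finitely many $E$, so both theorems follow.

\section{Inequalities for the fibred surface}

Take a family as in Lemma \ref{count}, and call the $t_i$ {\it marked}.
If the $f_{t_i}$ have a factor of bidegree $(0,1)$, a resultant as above
gives $r\le2nh$. If they have a multiple factor, the discriminant of the
restriction to a general line (a line $x={\rm const}$ in Case I) gives
$r\le(2n-2)h$. Both bounds suffice for Lemma \ref{count}. So we assume
that the marked curves are reduced and, in Case I, that each component
has positive degree in both variables. In Case II we have $d\ge3$, since
an irreducible conic is smooth.

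Let $S\subset T\times Y$ be the total space, $S^\nu$ its normalization
and $X$ the minimal resolution of $S^\nu$, with maps $\pi:X\to T$ and
$\phi:X\to Y$. Let $F$ be a fibre, $g$ the genus of the general fibre,
$K=K_{X/T}$ and $\gamma=KF=2g-2$. Curves in fibres are called {\it
vertical}, and those contracted in $S$ {\it exceptional}. An exceptional
curve $\Gamma$ has $K\Gamma\ge0$.

In Case I let $L_1,L_2$ be the pull-backs of the classes
$x={\rm const}$, $y={\rm const}$, and put $L=L_1$. Then $L_1F=n$,
$L_2F=m$, $L_i^2=0$ and $L_1L_2=h$. In Case II let $L=L_1=L_2$ be the
pull-back of a line, so $LF=n$ and $L^2=h$. Adjunction gives, in the two
cases,
\begin{equation}\label{adj}
K\equiv(m-2)L_1+(n-2)L_2+hF-\cc,\qquad K\equiv(n-3)L+hF-\cc,
\end{equation}
where $\cc$ is effective and lies over the singular locus of $S$. Hence
\begin{equation}\label{KL}
KL_1\le(2n-2)h,\quad KL_2\le(2m-2)h\quad{\rm(I)},\qquad
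KL\le(2n-3)h\quad{\rm(II)}.
\end{equation}
The rank $g$ bundle $\pi_*\OO(K)$ lies in the direct image of
$\omega_{S/T}$, which is a sum of copies of $\mathcal H$. So its degree
$\chi$ satisfies
\begin{equation}\label{chi}
\chi\le gh.
\end{equation}

Split a marked curve into two nonempty parts $\bar A,\bar B$. Its fibre
is $A+B+G$, where $A,B$ are the strict transforms and $G$ is exceptional.
Put $a=LA$ and $b=LB=n-a$. Let $\delta$ be the Euler number of this fibre
minus that of a general fibre. For a $\Q$-divisor $V$ in this fibre put
$k_V=-V^2$. We transport all choices to the other marked fibres by
conjugation, so that these numbers are the same for all of them, and we
write $\widehat V$ for the sum of the $r$ conjugates of $V$.

A base change which is \'etale over the marked points preserves the local
numbers and the ratio $r/h$, if all preimages are marked. After such a
base change, suitably ramified over the nonreduced fibres, we may assume
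that all non-exceptional vertical curves have multiplicity one in their
fibres.

By the Hodge index theorem a class of degree zero on $F$ has square at
most $0$. Thus
\begin{equation}\label{hodge}
D^2+r(2c\,DV-c^2k_V)=(D+c\widehat V)^2\le0\qquad(DF=0,\ c\in\Q).
\end{equation}

\begin{Lemma}\label{local}
Let $k=\min(k_A,k_B)$ and $\nu=p_a(\bar A)-p_a(A)\ge0$. Then
$k\le\delta$ and $k_A\le\delta+\nu$. Moreover
\begin{equation}\label{sec}
rab\le2n(n-1)kh\quad{\rm(I)},\qquad rab\le(2n-1)(n-1)kh\quad{\rm(II)}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $G'=G_{\rm red}$ and $D=G-G'$. Adjunction for the reduced fibre shows
that $\delta$ equals $KD-D^2$ plus the total Milnor number of the reduced
fibre. That number is at least $AB+(A+B)G'=AB-GG'$, and $KD\ge0$. So
$$\delta\ge AB-G^2+GG'-G'^2.$$
The right side equals $AB-\frac12(G^2+G'^2+D^2)$, which is at least
$AB-\frac12G^2=\frac12(k_A+k_B)$. It also equals $AB+(A+B)D-G'^2$, which
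is at least $k_A-\sum(AG_j-1)$, where $G_j$ runs over the connected
components of $G'$ meeting $A$. Local functions on $\bar A$ restrict to
constants on each scheme $A\cap G_j$. Hence
$\nu=\dim\phi_*\OO_A/\OO_{\bar A}\ge\sum(AG_j-1)$.

For (\ref{sec}) take a general line, of the form $x={\rm const}$ in Case
I. After a base change \'etale over the marked points, its pull-back
consists of sections $P_1,\dots,P_n$ and exceptional curves. As
$P_i^2=-KP_i$ and $\sum KP_i\le KL$, the classes $D_i=nP_i-L$ satisfy
$\sum D_i^2\ge-n^2KL-nL^2$. In each marked fibre $a$ of the sections meet
$A$, so $\sum(D_iA)^2=ab^2+ba^2=nab$. Apply the Hodge index theorem to
the projections of the $D_i$ orthogonal to the $r$ conjugates of $A$, and
add. This gives $rab\le k_A(nKL+L^2)$. The same holds for $B$, and we use
(\ref{KL}).
\end{proof}

If some splitting has $k=1$, then (\ref{sec}) gives $r\le2nh$ in Case I
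and $r\le(2n-1)h$ in Case II. This suffices for Lemma \ref{count}. So we
assume $k\ge2$ for all splittings. Then the marked fibres contain no
$(-1)$-curve, hence $g\ge1$.

Let $K_0$ be the pull-back of the relative canonical class of the
relatively minimal model. It is nonnegative on vertical curves. The
divisor $K-K_0$ is effective and misses the marked fibres, and
$K^2\le K_0^2$. No fibre has smaller Euler number than a general one, so
Noether's formula gives
\begin{equation}\label{noether}
K_0^2+r\delta\le12\chi.
\end{equation}
For $g=1$ we have $K_0^2=0$ and get $r\le6h$. This suffices, since a
singular plane curve of genus one has $d\ge4$. From now on $g\ge2$.

Put $s=\gamma/n$, and put $\epsilon=4s$ in Case I and $\epsilon=s(s+6)$
in Case II. Note that $0<\epsilon<4\gamma$. With $D=sL-K_0$, the
inequalities (\ref{KL}) and (\ref{hodge}) give
\begin{equation}\label{can}
K_0^2+r\bigl(2c(s\,LV-KV)-c^2k_V\bigr)\le(4\gamma-\epsilon)h.
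\end{equation}
In Case I the same holds with $x$ and $y$ interchanged.

\medskip

We shall work on smooth projective surfaces generically finite over $X$.
We omit pull-backs from the notation and divide intersection numbers by
the degree. By embedded resolution and Kawamata's covering lemma
\cite[4.1.12]{L}, any given $\Q$-divisor becomes integral on such a
cover. The relative Bogomolov inequality (see \cite{Mo}) says that
\begin{equation}\label{bog}
c_1(M)^2\ge2\,{\rm rank}(M)\,\ch_2(M)
\end{equation}
for a vector bundle $M$ on a fibred surface which is semistable on the
generic fibre. Semistability is preserved by finite covers of curves in
characteristic zero.

Let $V_0\in\{A,B\}$ have $k_{V_0}=k$, and put $\kappa=KV_0$. Define
$$J=\frac{(\kappa-k)(2g-\kappa-k)}{(g-1)k}$$
if both factors of the numerator are positive, and $J=0$ otherwise. The
next lemma is the slope inequality of Xiao and Cornalba--Harris with an
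additional term. We prove it by Moriwaki's method.

\begin{Lemma}\label{slope}
$K_0^2\ge(4-4/g)\chi+rJ$.
\end{Lemma}

\begin{proof}
The bundle $\OO_{V_0}(V_0)$ has degree at most $0$ on every component of
the reduced curve $V_0$, and negative degree on every connected
component. So it has no sections, and duality and Riemann--Roch give
$h^0(V_0,K)=(\kappa+k)/2$. If $J>0$, put
$$w=g-\frac{\kappa+k}2,\qquad\beta=\frac{2g\kappa}{(g-1)k(\kappa+k)}.$$
Then $\beta\le1$, because $\kappa\le2g-2$ and $k\ge2$. If $J=0$, put
$w=\beta=0$.

Near each marked point choose a frame of $\pi_*\OO(K_0)$ whose first $w$
members vanish on $V_0$. On a cover, enlarge $\pi^*\pi_*\OO(K_0)$ by
allowing poles along $\beta V_0$ in these $w$ directions. We obtain a
bundle $\mathcal V$ with
$$c_1(\mathcal V)\equiv\chi F+w\beta\widehat V_0,\qquad
2\ch_2(\mathcal V)=-rw\beta^2k.$$
Since $\beta\le1$, evaluation extends to $\mathcal V\to\OO(K_0)$. Its
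image has finite colength in $\OO(K_0-U)$ for an effective vertical
divisor $U$. Its kernel is locally free of rank $g-1$, and it is
semistable on the generic fibre by a theorem of Paranjape and Ramanan
\cite{PR}. So (\ref{bog}) gives
$$\frac{(\chi F+w\beta\widehat V_0-K_0+U)^2}{g-1}+(K_0-U)^2+rw\beta^2k\ge0.$$
With $\lambda=w\beta/g$, this inequality multiplied by $(g-1)/g$ reads
$$(K_0-U-\lambda\widehat V_0)^2-(4-4/g)\chi
+r\beta^2k\,\frac{w(g-w)(g-1)}{g^2}\ge0.$$
The first term is at most $K_0^2-2r\lambda\kappa$, because $K_0U\ge0$ and
vertical divisors have square at most $0$. This settles $J=0$. For $J>0$
we insert $w$ and $\beta$ and find
$$K_0^2-(4-4/g)\chi\ge
r\,\frac{(2g-\kappa-k)\kappa^2}{(g-1)k(\kappa+k)}\ge rJ.\qedhere$$
\end{proof}

Put $Q(V)=KV+\frac14k_V-\frac54\delta$. We eliminate $K_0^2$ and $\chi$
by (\ref{chi}), (\ref{noether}) and Lemma \ref{slope}. Using (\ref{can})
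with $c=\frac12$ for the second line, we get
\begin{align}
r(\delta+J)&\le(4\gamma+12)h,\label{one}\\
r\bigl(s\,LV-Q(V)+\tfrac94J\bigr)&\le(7\gamma+15-\epsilon)h.\label{two}
\end{align}
Indeed $\frac54r\delta-K_0^2\le15\chi-\frac94K_0^2\le(6g+9)h-\frac94rJ$.
Since $KA=2p_a(A)-2+k_A$, Lemma \ref{local} shows that
\begin{equation}\label{Q}
Q(A)\le2p_a(\bar A)-2,\qquad Q(V_0)\le\kappa-k,\qquad
Q(F-V_0)\le2g-\kappa-k.
\end{equation}

One more inequality is needed for the smallest components. For immersed
curves it comes from the formula for the number of cusps in a family (see
\cite{DH}). The following proof allows arbitrary singularities.

\begin{Lemma}\label{cusp}
Suppose that $a=1$ in Case I, or that $\bar A$ is a smooth conic in Case
II. Let $V$ be the $\Q$-divisor such that $V-A$ is exceptional and $V$ is
orthogonal to all exceptional curves. Then $k_V\le\delta$,
$k_V\le KV+2$, and
$$(K+2L_1)(K+2L_2)\ge r(2KV+4-k_V).$$
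\end{Lemma}

\begin{proof}
The divisor $V$ is the pull-back of the image of $A$ in $S^\nu$ in the
sense of Mumford \cite{Mu}, and $V\ge A$. As $\bar A$ is smooth and
rational, $k_V\le k_A\le\delta$ and $k_A=KA+2\le KV+2$.

In Case II let $x,y$ denote the projections from two general points. In
both cases $x$ and $y$ generate $\C(X)$ over $\C(T)$, the map
$(\pi,x):S^\nu\to T\times\PP^1$ is finite over a neighbourhood of the
marked points, and $x|_{\bar A}$ is unramified at $\bar A\cap\bar B$. The
relative differential of $x$ defines an effective divisor $R\sim K+2L_1$.
Let $R'$ be its horizontal part. A vertical curve on which $K+2L_2$ is
negative is a $(-1)$-curve of $L_2$-degree zero. It is not exceptional,
so we are in Case I, the curve has multiplicity one, and $x$ is not
constant on it. Such a curve is not in $R$. It therefore suffices to show
that
\begin{equation}\label{ram}
(K+2L_2)R'\ge r(2KV+4-k_V).
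\end{equation}

Choose a base change $T'\to T$, possibly ramified at marked points, which
splits $R'$ into sections. Let $X'$ be the minimal resolution of the
normalization of $X\times_TT'$. Then $K-K_{X'/T'}$ is effective and
vertical. Let $W$ be the disjoint union of smooth projective models of
the factors of $\C(X')\otimes_{\C(T')(x)}\C(X')$ other than the diagonal
one, chosen so that the projections $q_1,q_2:W\to X'$ are morphisms. In
this proof intersection numbers on $W$ are divided by the degree of
$T'\to T$.

Let $\Delta$ be the sum of the horizontal curves on which $q_1=q_2$. On
the generic fibre, a ramification point with local form $x=u^j$ gives
$j-1$ branches $(u,\zeta u)$, each transversal to the diagonal. Hence
$\Delta$ pushes forward to $R'$. We construct two vertical corrections to
$\Delta$.

{\sl Step 1.} Let $X^\circ\subset X'$ be the locus where $X'\to T'$ is
smooth. It contains all sections. The diagonal of
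$X^\circ\times_{T'}X^\circ$ is a Cartier divisor with normal bundle
$-K_{X'/T'}$. Its pull-back $\Delta'$, a divisor on an open subset of
$W$, has horizontal part $\Delta$.

Every vertical component of $\Delta'$ is contracted by the $q_i$. Suppose
that one dominates a curve $\Gamma$. The residue field of $\Gamma$ is
finite over that of the induced valuation of $\C(T')(x)$. So some
$\xi\in\C(T')(x)$ restricts to a nonconstant function on $\Gamma$.
Together with a parameter on $T'$, it forms a coordinate system at a
general point of $\Gamma$. Both coordinates have the same pull-backs
under $q_1$ and $q_2$, so $q_1=q_2$ on an open set, a contradiction. Thus
$\Delta'$ has compact support, and
$$\Delta'^2=-q_1^*K_{X'/T'}\cdot\Delta\ge-KR'.$$

{\sl Step 2.} Let $P\in S^\nu$ be a point where $A$ meets $B$. Let $W_P$
be the open set which both $q_i$ map into a small analytic neighbourhood
of $P$. Put $V_i=q_i^*V$, and let $\Phi_P$ be the coefficientwise minimum
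of $V_1$ and $V_2$ on $W_P$. Since $x$ is injective on $A$ near $P$, both
$q_i$ map the support of $\Phi_P$ to $P$. Hence $V_i\Phi_P=0$. After
blowing up $W$, the divisors $V_1-\Phi_P$ and $V_2-\Phi_P$ are disjoint
on $W_P$. So $\Phi_P^2$ is minus the local intersection number
$(V_1V_2)_P$. Near $P$ on $S^\nu$, the correspondence $q_{1*}q_2^*$ takes
$A$ to $(\pi,x)^*(\pi,x)_*A-A=B$. By the projection formula
$\Phi_P^2=-(AB)_P$ in Mumford's sense. Summing over the points $P$ of one
fibre gives $-k_V$.

A branch of $\Delta$ in $W_P$ has the same intersection number with
$V_1-\Phi_P$ as with $V_2-\Phi_P$, and it misses one of them. So
$\Delta\Phi_P=(VR')_P=(VR)_P$. Away from the points $P$, the map
$S^\nu\to T$ is smooth along $A$, and $R$ cuts out the $2a-2$
ramification points of $x|_A$. Hence the sum of the numbers
$\Delta\Phi_P$ over one fibre is $VR-(2a-2)=KV+2$.

Near any point of $X^\circ$ the pull-back of $V$ is a multiple of the
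fibre. So the same is true of $\Phi_P$ near any vertical component of
$\Delta'$, and $\Delta'\Phi_P=\Delta\Phi_P$. Altogether
$D=\Delta'+\sum\Phi_P$, summed over all marked fibres, satisfies
$$D^2\ge-KR'+r(2KV+4-k_V).$$

{\sl Step 3.} The class $N=q_1^*L_2+q_2^*L_2$ is nef and nonzero on each
component of $W$. Its section $y\circ q_1-y\circ q_2$ vanishes on
$\Delta$, but on no component of $W$. So on each component
$0\le DN=\Delta N\le N^2$, and the Hodge index theorem gives $D^2\le DN$
there. Adding up, we get $D^2\le\Delta N=2L_2R'$. This proves
(\ref{ram}).
\end{proof}

\section{Proof of Lemmas 1 and 2}

\begin{proof}[Proof of Lemma \ref{count}]
We keep the reductions of section 3 and take for $\bar A$ an irreducible
component with $a$ minimal.

\medskip

{\sl Step 1: $\bar A$ is a line in Case II.} By (\ref{adj}) we have
$k_A=KA+2=d-1-\cc A\le d-1$.

Suppose first that $k_A=d-1$, so that $\cc$ misses $A$. The conductor
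divisor of $S^\nu$ contains every point above a non-normal point of $S$.
Since $\cc\Gamma\le0$ for exceptional $\Gamma$, the support of $\cc$
contains every fibre of $X\to S^\nu$ which it meets. So $S$ is normal
along $\bar A$. The points of $\bar A\cap\bar B$ are therefore isolated
common zeros, in $T\times\PP^2$, of the three partial derivatives of
$f_t$. Their multiplicities add up to at least $\bar A\bar B=d-1$ for
each marked point.

The derivatives are sections of the nef bundle
$\mathcal L=\mathcal H\boxtimes\OO(d-1)$. Two general linear combinations
of them cut out a curve of $\mathcal L$-degree $3(d-1)^2h$. As the
general member is singular, this curve has a horizontal component on
which all derivatives vanish, and its $\mathcal L$-degree is at least
$h$. Intersecting the components outside the common zero set with a third
combination gives
$$r(d-1)\le3(d-1)^2h-h,$$
which suffices.

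Now let $k_A\le d-2$. We may assume that $r>3(d-2)h$. The globally
generated bundle $M=\phi^*T_{\PP^2}(-1)$ has $c_1=L$, $c_2=h$ and
$M|_A=\OO(1)\oplus\OO$. Put $\beta=1/k_A$. On a cover, the kernel of
$M\to\OO_{\beta\widehat A}$ has $c_1=L-\beta\widehat A$ and
$2\ch_2=-h-r\beta^2k_A$. So its value of $c_1^2-4\ch_2$ is $3h-r/k_A<0$.
By (\ref{bog}), $M$ is unstable on the generic fibre.

Hence there is a line bundle $N$ with $\tau=NF/d<\frac12$ and a map
$M\to N$ which is surjective outside a finite set. The bundle $N$ is nef,
and $h=c_2(M)\ge(L-N)N$. We have $NF>0$, since otherwise $\phi(F)$ would
be a line. As $g>0$ this forces $NF\ge2$ and $d\ge5$.

Let $r_0$ be the number of marked fibres with $NA=0$, and
$r_1=r-r_0$. The relative Wronskian of two general sections of $N$ is a
nonzero section of $K+2N$. It vanishes on $A$ if $NA=0$. Thus
$$r_0\le(K+2N)L\le(2d-1)h+2N^2.$$
Apply the Hodge index theorem to the projection of $N-\tau L$ orthogonal
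to the conjugates of $A$. With $NL\le h+N^2$ we obtain
$$(1-2\tau)N^2+\frac{r\tau^2+r_1(1-2\tau)}{d-2}\le\tau(2-\tau)h.$$
Since $r>3(d-2)h$, this implies $N^2+r_1/(d-2)\le2\tau h$. Therefore
$2N^2+r_1\le2\tau(d-2)h$. As $2\tau\le1-1/d$, we get
$r\le(3d-4+2/d)h$, which suffices.

\medskip

In the remaining cases we argue by contradiction. If no $\rho'$ exists,
there is a sequence of families with $\liminf r/h\ge\rho$. The integers
$g$, $\delta$, $k_A$, $k_B$, $KA$, $KB$ and the degrees of $\bar A$ are
bounded, by (\ref{one}) and Lemma \ref{local}. So we may assume that they
are constant. An inequality $ru\le hv$, where $u$ and $v\ge0$ depend only
on these integers, then implies $\rho u\le v$. We use all inequalities in
this form. In particular $\rho\delta\le4\gamma+12$.

\medskip

{\sl Step 2: $a=1$ in Case I.} Lemma \ref{cusp} and (\ref{KL}) give
$K_0^2\ge r(2KV+4-k_V)-4(m+n-1)h$. We insert this in (\ref{can}) with
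$c=1$ and use $rk_V\le(4\gamma+12)h$. The result is
$$\rho(2s+4)\le(12n-4)s+4(m+n)+20\le(2\rho-4)s+\tfrac83\rho+20.$$
So $\rho+3s\le15$, which forces $n=2$ and $g=2$. Then
$24\le\rho\delta\le20$, a contradiction.

\medskip

{\sl Step 3: $a=2$ in Case II.} Now Lemma \ref{cusp} gives
$K_0^2\ge r(2KV+4-k_V)-8(n-1)h$. We insert this in (\ref{can}) with
$c=\frac12$ and use $KV+2\ge k_V$ and $rk_V/4\le(\gamma+3)h$. We get
$\rho(2s+2)\le5\gamma-\epsilon+8n-5$. On the other hand (\ref{two}) and
(\ref{Q}) give $\rho(2s+2)\le7\gamma+15-\epsilon$. These inequalities say
that
$$ns+s^2\le2n+1,\qquad ns-s^2\ge6n-21.$$
Hence $2n+s^2\le11$. For $n=5$ we would have $s\le1$ and $5s\ge9$. So
$n=4$, and $g=2$ because the general member is singular. Then
$9\delta\le20$, so $\delta=k_A=2$. Lemma \ref{slope} and (\ref{noether})
give $K_0^2\ge2r/5$. Now (\ref{can}) with $V=A$ and $c=\frac12$ yields
$\frac9{10}\rho\le\frac{19}4$, which is false for $\rho=9$.

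\medskip

{\sl Step 4: $a=3$ in Case II.} Here $n\ge6$ and $Q(A)\le0$. So
(\ref{two}) gives $s(2n-3+s)\le15$, whence $\gamma<10$, that is
$\gamma\le8$. By (\ref{sec}) we have $\delta\ge k>3a/4$, so $\delta\ge3$.
Then $45\le\rho\delta\le44$, a contradiction.

\medskip

{\sl Step 5: $a\ge2$ in Case I, or $a\ge4$ in Case II.} By (\ref{sec}) we
have $k\ge6(n-2)/(n-1)\ge4$ in Case I and $k>3a/4$ in Case II. So
$\delta\ge4$.

In Case II put $\alpha=a/n$. In Case I let $\alpha$ be the minimum of
$\frac12$ and the two numbers $\max(L_1V/n,L_2V/m)$ for $V=A,B$. Put
$z=\rho\alpha$. Then $z\ge12$ in Case I, and
$z\ge3a-\frac32\ge\frac{21}2$ in Case II. In Case I we replace $\epsilon$
by $0$, so that (\ref{two}) holds with the same right side for both
variables. Define
$$q=\gamma\alpha+\tfrac94J-\frac{7\gamma+15-\epsilon}\rho,\qquad
\theta=3\alpha-\frac{6+\epsilon}\rho\le\frac32.$$
By (\ref{two}) we have $q\le Q(V)$ for $V=A,B,F-V_0$. Inserting
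$4\gamma\ge\rho(\delta+J)-12$ from (\ref{one}) in the definition of $q$
gives
\begin{equation}\label{q}
4(q+\theta)\ge(z-7)\delta+(z+2)J.
\end{equation}
In particular $q\ge2$. By (\ref{Q}), both factors in the numerator of $J$
are at least $q$, and their sum is $2(g-k)$. Also
$\rho(k-1)\le8g+4-\rho\le8(g-1)$. Hence
$$J\ge\frac{q(g-k)}{(g-1)k}\ge\Bigl(1-\frac8\rho\Bigr)\frac q\delta.$$
The inequality of the means, applied in (\ref{q}), now gives
\begin{equation}\label{final}
\frac{(q+\theta_0)^2}q\ge\frac14\Bigl(1-\frac8\rho\Bigr)(z-7)(z+2)
\qquad\mbox{for every }\theta_0\ge\theta.
\end{equation}
We take $\theta_0=\frac32$ or $\frac12$, so that the left side increases
with $q\ge2$. It remains to bound $q$ from above.

In Case I one of the curves $\bar A,\bar B$ has arithmetic genus at most
$(\alpha n-1)(\alpha m-1)$. This is clear if $\alpha<\frac12$. For
$\alpha=\frac12$ it follows from
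$p_a(\bar A)p_a(\bar B)\le(\frac n2-1)^2(\frac m2-1)^2$. As
$\alpha n\le z/6$ and $\alpha m\le z/2$, (\ref{Q}) for that curve gives
$q\le z(z-8)/6$. This last number is at least $8$. With $\rho\ge2z$,
(\ref{final}) yields
$$\frac{z(z-8)}6+3+\frac9{32}\ge\frac{(z-4)(z-7)(z+2)}{4z},
\quad\mbox{that is}\quad
\frac{z(z-11)}{12}+\frac{14}z\le\frac{57}{32}.$$
For $z\ge12$ the left side of the last inequality is at least
$\frac{13}6$, a contradiction.

In Case II we have $q\le a(a-3)$ and $\rho\ge21$. The right side of
(\ref{final}) is at least $\frac{13}{84}(3a-\frac{17}2)(3a+\frac12)$. For
$a\ge5$ this exceeds $a(a-3)+4$, which bounds the left side. For $a=4$ it
exceeds $6$. In that case $4\rho\le4\gamma+12$ gives $s\ge\frac94$, so
$\epsilon\ge18$ and $\theta\le4/n\le\frac12$. With $\theta_0=\frac12$ the
left side is at most $\frac{81}{16}<6$. This contradiction completes the
proof.
\end{proof}

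\begin{proof}[Proof of Lemma \ref{big}]
Let $l=\dim Z$. If $l=1$, Lemma \ref{count} with $T=Z$ gives
$\deg E<\rho\deg\Lambda$, as required. Let $l\ge2$. Take a birational
morphism $Z'\to Z$ with $Z'$ smooth and projective, and a very ample
divisor $P$ on $Z'$, both defined over the ground field. Let $E'$ be the
strict transform of $E$.

Intersect $l-1$ members of $|P|$ whose coefficients are algebraically
independent complex numbers. We get a smooth connected curve $T$ which
meets $E'$ transversally in generic points of $E'$. These points are
conjugate over the field generated by the coefficients, because the
incidence variety over $E'$ is irreducible. Lemma \ref{count} gives
\begin{equation}\label{mov}
E'\cdot P^{l-1}\le\rho'\,\Lambda\cdot P^{l-1}.
\end{equation}
By continuity (\ref{mov}) also holds for nef $\Q$-divisors $P$ defined
over the ground field.

We use the following facts on volumes. The volume is continuous, positive
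exactly on the big cone, and continuously differentiable there
\cite{L}, \cite{BFJ}. Let $D$ be a big $\Q$-divisor. For divisible $j$
let $jP_j$ be the moving part of $|jD|$ on a resolution of its base
ideal. Then $P_j^l\to\vol(D)$ by Fujita's theorem \cite[11.4]{L}. For a
geometrically prime divisor $E_1$, the derivative $\partial_{E_1}\vol(D)$
is $l$ times the restricted volume of $D$ along $E_1$, and it vanishes if
$E_1$ lies in the augmented base locus of $D$ \cite{BFJ}. Otherwise the
restricted volume equals $\limsup E_1'\cdot P_j^{l-1}$, where $E_1'$ is
the strict transform \cite[Theorem B]{ELMNP}.

Let $D$ be defined over the ground field. The geometric components of $E$
are conjugate and give the same numbers, so
$\partial_E\vol(D)\le l\limsup E'\cdot P_j^{l-1}$. Since $\Lambda$ is
nef, $\vol(D+u\Lambda)\ge(P_j+u\Lambda)^l$ for $u\ge0$. Hence
$\partial_\Lambda\vol(D)\ge l\limsup\Lambda\cdot P_j^{l-1}$. By
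(\ref{mov}), the derivative of the volume at $D$ in the direction
$\rho'\Lambda-E$ is nonnegative.

So the volume does not decrease along the ray
$\Lambda+u(\rho'\Lambda-E)$, $u\ge0$, as long as the ray is in the big
cone. It starts with $\Lambda^l>0$, so the ray never leaves that cone.
For $u=1/(\rho-\rho')$ we obtain a positive multiple of $\rho\Lambda-E$.
\end{proof}

\section{Examples}

Over number fields the box principle replaces Bouniakowsky's conjecture.

\begin{Lemma}\label{box}
Let $f_t\in\Z[t,x,y]$ be linear in $t$ and absolutely irreducible for all
but finitely many $t$. Suppose that $f_\vartheta$ is reducible for an
algebraic number $\vartheta$ of degree $D\ge2$. Then there are algebraic
numbers $u$ of degree less than $D$, with $f_u$ absolutely irreducible
and $H(f_u)$ arbitrarily large, such that $f_u$ has a bad prime $\p$ in
$\KK=\Q(u)$ with
$$N\p\gg H(f_u)^{D[\KK:\Q]}.$$
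\end{Lemma}

\begin{proof}
Let $G\in\Z[t]$ be the minimal polynomial of $\vartheta$. It has a root
$\xi$ modulo infinitely many primes $p$, and $f_\xi$ is reducible over
the algebraic closure if $p$ is large. By the box principle there is a
nonzero polynomial in $\Z[t]$ of degree less than $D$, with coefficients
bounded by $p^{1/D}$, which vanishes at $\xi$ modulo $p$. So does one of
its primitive irreducible factors $P$, and $P$ has Mahler measure at most
$Dp^{1/D}$.

Let $u$ be a root of $P$, and $\p\mid p$ a prime of $\Q(u)$ with
$u\equiv\xi$. Then
$H(f_u)^{[\KK:\Q]}\ll H(u)^{[\KK:\Q]}\ll p^{1/D}$. Since $p$ divides the
nonzero resultant of $P$ and $G$, infinitely many $u$ occur. By
Northcott's theorem the heights $H(f_u)$ are unbounded.
\end{proof}

We now prove the proposition. Ruppert \cite[Lemma 3]{R3} shows that
$$(tx^m-2x+2)+(x^m-t)y^n$$
is reducible exactly at the roots of $(t^2+2)^m-2^mt$, and that this
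polynomial is irreducible over $\Q$. Lemma \ref{box} gives $e(m,n)\ge2m$.

For the other bounds we twist Ruppert's pencils with $3(d-1)$ reducible
members (\cite{R1}, see also \cite{CL}). In a cyclic cubic field $\KK_0$
choose an integer $\beta_1$ with valuation $1$ at one prime above a
totally split rational prime and valuation $0$ at the other two. Let
$\beta_1,\beta_2,\beta_3$ be its conjugates, and put
$x_i=y+\beta_ix+\beta_i^2$ and $\lambda_i=t+\beta_i$. For $d=2$ we apply
Lemma \ref{box} to $\sum\lambda_ix_i^2$ with $\vartheta=-\beta_1$. For
$d=j+1\ge3$ take
$$f_t=\det\begin{pmatrix}1&1&1\\
\lambda_1x_1&\lambda_2x_2&\lambda_3x_3\\
\beta_1x_1^j&\beta_2x_2^j&\beta_3x_3^j\end{pmatrix}.$$
The Galois group permutes the columns cyclically, so $f_t\in\Z[t,x,y]$.
The first two columns agree on the line $\lambda_1x_1=\lambda_2x_2$
whenever $t$ is a root of
$$G_1(t)=\frac{\beta_1\lambda_2^j-\beta_2\lambda_1^j}{\beta_1-\beta_2}
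=t^j-\binom j2\beta_1\beta_2\,t^{j-2}+\cdots.$$
At a root we have $(\lambda_1/\lambda_2)^j=\beta_1/\beta_2$, and
$\beta_1/\beta_2$ has valuation $1$ at some prime. So $G_1$ is
irreducible over $\KK_0$. As $\beta_1\beta_2\notin\Q$, its roots
$\vartheta$ have degree $3j$ over $\Q$.

For $t=-\beta_3$ the determinant is
$$\beta_3x_3^j(\lambda_2x_2-\lambda_1x_1)
+x_1x_2(\lambda_1\beta_2x_2^{j-1}-\lambda_2\beta_1x_1^{j-1}).$$
Regard the $x_i$ as homogeneous coordinates. As a polynomial in $x_3$
this form is primitive, because $G_1(-\beta_3)\ne0$, and it is Eisenstein
at $x_1$. So the general $f_t$ is absolutely irreducible of degree $d$.
Since $\vartheta$ is irrational, $f_\vartheta$ also has degree $d$, and
it has a linear factor. Lemma \ref{box} gives $e(d)\ge3(d-1)$.

Finally, the coefficient of $y^d$ in $f_t$ is the determinant with
columns $(1,t+\beta_i,\beta_i)$, which is zero. Thus $\deg_xf_t\le d$ and
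$\deg_yf_t\le d-1$. Taking $d=n+1$ gives $e(m,n)\ge3n$ for $m>n\ge2$, and
the proposition is proved.

\end{document}
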